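\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\gate}[1]{\langle #1\rangle}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\code}{code}
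\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\supp}{supp}

\title[Homomesy on permutations is undecidable]{Homomesy on permutations is undecidable:\\ compositions of maps in the FindStat database}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A statistic is homomesic for a bijection if all orbits have the same average. We prove that no algorithm decides whether the number of inversions is homomesic on every symmetric group under a given composition of six standard maps: the inverse, the reverse, the Kreweras complement, the Lehmer code rotation, the first fundamental transformation, and the Lehmer-code-to-major-code bijection. The same is true for descents, the major index, exceedances, fixed points and a broad class of other statistics, and for the cyclic sieving phenomenon. It is even undecidable whether such a composition is the identity. We also show that the first four maps generate every even permutation of the set $S_n$, for every $n$.
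\end{abstract}

\maketitle

\section{Introduction}

Much of dynamical algebraic combinatorics concerns \emph{homomesy}~\cite{PR}, the phenomenon in which a statistic has the same average on all orbits of a bijection. Instances are usually discovered by computing small cases and are then proved one family at a time. Elder, Lafreni\`ere, McNicholas, Striker and Welch~\cite{ELMSW} did this for the bijections and statistics on permutations in the FindStat database~\cite{FindStat}. They proved 122 homomesies, and found no false positives among the candidates that survived testing up to $n=6$. They proposed \emph{compositions} of FindStat maps as the next case to study, and the proposal is repeated, for both homomesy and cyclic sieving, in~\cite{AELMSW}. One would like a criterion that says which compositions exhibit homomesy, or at least a bound on the values of $n$ that need testing. We prove that no computable criterion and no computable bound exist.

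For a typical case, take the complement map $\Co$. Its orbits on $S_3$ are
\[
\{123,321\},\qquad \{132,312\},\qquad \{213,231\},
\]
with inversion numbers $0+3$, $1+2$ and $1+2$. The number of inversions is homomesic for $\Co$ on every $S_n$. Now let $Z$ be a composition of FindStat maps. The map $Z\Co Z^{-1}$ again has all orbits of size two when $n\ge2$. We show that it is undecidable, given $Z$, whether the number of inversions is homomesic for this involution on every $S_n$.

Six maps and their inverses suffice. Besides the \textbf{inverse}, the \textbf{reverse} and the \textbf{Kreweras complement}, we use the \textbf{Lehmer code rotation} to build maps that move very few permutations, the \textbf{Lehmer-code-to-major-code bijection} to count descents, and the \textbf{first fundamental transformation} to multiply integers. The choice of statistic matters little. We only require that its value can always be changed by rearranging an initial block of bounded size, and that it is homomesic for at least one composition.

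The main results are Theorems~\ref{thm:complete} and~\ref{thm:rice}. They imply that there is a composition for which homomesy of the inversion number is equivalent to the Riemann hypothesis, and, if ZFC is consistent, one for which it is true but unprovable in ZFC (Corollary~\ref{cor:logic}). For bounded $n$ the situation is different: Theorem~\ref{thm:generation} shows that four of the maps produce every even bijection.

Section~\ref{sec:method} outlines the argument and Section~\ref{sec:background} gives background and prior work. The remaining sections treat the following topics:
\begin{enumerate}
\item[\ref{sec:lehmer}] the Lehmer code rotation, and generation of alternating groups;
\item[\ref{sec:gates}] gates, which change a few entries of the Lehmer code when a condition holds;
\item[\ref{sec:arith}] conditions that express addition and multiplication;
\item[\ref{sec:undec}] undecidability, with one open problem (Problem~\ref{prob}).
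\end{enumerate}

\section{Summary of methods}\label{sec:method}

We turn a Diophantine equation into a composition $Z$. If the equation has no solution, then $Z$ is the identity on every $S_n$. If it has a solution, then for infinitely many $n$ the map $Z$ moves exactly three of the $n!$ permutations. Perturbing a homomesic map by $Z$ therefore destroys the homomesy precisely when the equation is solvable.

There are two difficulties. The six maps change permutations globally, and a single word in them must work for all $n$ at once. We begin by finding two compositions that commute except on permutations starting with $n$. Iterated commutators then give maps that permute prescribed initial parts of the Lehmer code and fix everything else. Such a map can be made conditional on a property of the rest of the permutation, and the available properties are closed under Boolean operations. Finally, we store integers in the $2$-cycles of an involution. Cutting and pasting its one-line notation produces rotation by $a$ modulo $c$, and the fundamental transformation reads off the cycle length $c/\gcd(a,c)$. This is enough to test multiplication.

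Several general techniques are borrowed. Computing a conjunction by a commutator is the method of Barrington~\cite{Barrington}, used in a similar spirit for cellular automata by Salo~\cite{Salo}. The commutator identities of Lemma~\ref{lem:comm} are standard for permutation groups and branch groups~\cite{DM,Grigorchuk}. The relation between block moves and multiplication of a long cycle by short cycles is familiar from genome rearrangement, as in~\cite{BP}. None of our proofs relies on computer calculation.

\section{Background}\label{sec:background}

\subsection{Permutations}

We write $\sigma\in S_n$ in one-line notation, let $e_n$ be the identity permutation, and let $S_0$ consist of the empty permutation. The statistics $\inv$, $\des$ and $\maj$ are the number of inversions, the number of descents, and the sum of the descent positions. For $\pi\in S_k$ and $\tau\in S_m$, the permutation $\pi\oplus\tau$ is $\pi$ followed by $\tau$ with $k$ added to its entries. The permutation $\pi\ominus\tau$ is $\pi$ with $m$ added to its entries, followed by $\tau$.

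\begin{definition}
The \textbf{Lehmer code} of $\sigma\in S_n$ has entries $\code(\sigma)_i=\#\{j>i:\sigma_j<\sigma_i\}$. The \textbf{major code} has entries $\maj(\sigma^{\ge i})-\maj(\sigma^{\ge i+1})$, where $\sigma^{\ge i}$ is the subword of letters that are at least $i$.
\end{definition}

Each code is a bijection from $S_n$ to the sequences of length $n$ whose $i$-th entry lies in $\{0,\dots,n-i\}$; for the major code see~\cite{Carlitz}.

A \textbf{map} is a family of bijections $S_n\to S_n$, one for each $n\geq 0$. Maps are composed from right to left. A map acts on any word with distinct letters by rearranging the letters according to their relative order.

\begin{definition}
We use the following six maps, where $c=23\ldots n1$ is the long cycle.
\begin{itemize}
\item The \textbf{inverse} is $\I(\sigma)=\sigma^{-1}$.
\item The \textbf{reverse} (FindStat Map 64) is $\R(\sigma)=\sigma_n\ldots\sigma_1$.
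\item The \textbf{Kreweras complement} (Map 88) is $\K(\sigma)=c\circ\sigma^{-1}$.
\item The \textbf{Lehmer code rotation} $\LL$ (Map 149) adds $1$ to $\code(\sigma)_i$ modulo $n-i+1$, for every $i$.
\item The \textbf{Lehmer-code-to-major-code bijection} $\M$ (Map 62) sends $\sigma$ to the permutation whose major code is $\code(\sigma)$.
\item The \textbf{first fundamental transformation} $\Theta$ writes each cycle with its largest element first, lists the cycles by increasing largest element, and erases the parentheses. (FindStat gives this name to $\Theta^{-1}$.)
\end{itemize}
A \textbf{composition} is a word in these maps and their inverses, or the map that this word defines. Compositions form a group $\Gamma$. We write $\Gamma_0$ for the subgroup generated by $\I,\R,\K,\LL$.
\end{definition}

The group $\Gamma_0$ contains the \textbf{complement} $\Co=\I\R\I$, which replaces each entry $x$ by $n+1-x$. It also contains the \textbf{value rotation} $\V=\K\I$, which adds $1$ to each entry modulo $n$, and the \textbf{rotation} $\PP=\I\V^{-1}\I$, which moves the first entry to the end. We put $\LL'=\R\LL\R$.

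\subsection{Homomesy}

\begin{definition}[\cite{PR,RSW}]
Let $X$ be a bijection of a finite set. A statistic $f$ is \textbf{homomesic} for $X$ if its average on every orbit equals its average on the whole set. If $X$ has order $o$, then $X$ exhibits \textbf{cyclic sieving} with a polynomial $h(q)$ if $X^d$ has exactly $h(e^{2\pi i d/o})$ fixed points for every $d$.
\end{definition}

The next lemma shows that a $3$-cycle is enough to destroy a homomesy.

\begin{lem}\label{lem:three}
Let $X$ be a bijection of a finite set and let $Z$ be a $3$-cycle on that set. If $f$ is homomesic for all nine maps $Z^aXZ^b$ with $a,b\in\{0,1,2\}$, then $f$ is constant on the three points moved by $Z$.
\end{lem}

\begin{proof}
Subtract the global average, so that $f$ sums to zero on every orbit of the nine maps. Suppose that some orbit $\mathcal O$ of $X$ contains exactly one of the three points, say $x$. Then $Z^a(\mathcal O)$ is an orbit of $Z^aXZ^{-a}$, and it is obtained from $\mathcal O$ by replacing $x$ with $Z^ax$. Hence $f(Z^ax)=f(x)$ for all $a$.

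Otherwise the three points lie in one orbit. Let $x$ be one of them, and let $y=X^sx$ be the next one along the orbit. Choose $a$ with $Z^ay=x$. Then $\{x,Xx,\dots,X^{s-1}x\}$ is an orbit of $Z^aX$, and $\{Xx,\dots,X^sx\}$ is an orbit of $XZ^a$. Subtracting the two sums gives $f(x)=f(y)$.
\end{proof}

\subsection{Commutators and Diophantine equations}

We write $[g,h]=ghg^{-1}h^{-1}$, and $\supp g$ for the set of points moved by $g$. For any set $Y$, let $\Alt(Y)$ be the group of even permutations of $Y$ with finite support. When $|Y|\ge5$, this group is simple and equal to its commutator subgroup, and its $3$-cycles are all conjugate.

\begin{lem}\label{lem:comm}
Let $g$ and $h$ be bijections of a set.
\begin{enumerate}
\item Suppose that $E=\supp g\cap\supp h$ is disjoint from $g(E)$ and $h(E)$. Then $[g,h]$ is the product of the disjoint $3$-cycles $(x,gx,hx)$ for $x\in E$.
\item Let $N$ be a group normalized by $g$ and $h$. If some $\lambda\in N$ maps $\supp g$ to a set disjoint from $\supp g\cup\supp h$, then $[g,h]=[[g,\lambda],h]\in N$.
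\item A family of $3$-cycles whose supports form a connected hypergraph on $Y$ generates $\Alt(Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), the involution $t=\prod_{x\in E}(x,gx)$ agrees with $g$ on $\supp h$. Thus $[g,h]=t\cdot hth^{-1}=\prod_{x\in E}(x,gx)(hx,gx)$. For (2), we have $[g,\lambda]=gg'$, where $g'=\lambda g^{-1}\lambda^{-1}$ commutes with $g$ and $h$. Part (3) follows by adding one $3$-cycle at a time: if $|Y'|\geq 3$ and the support of a $3$-cycle $z$ meets $Y'$, then $z$ and $\Alt(Y')$ generate $\Alt(Y'\cup\supp z)$.
\end{proof}

An \textbf{equation} will mean $F(x_1,\dots,x_d)=G(x_1,\dots,x_d)$, where $F$ and $G$ are nonzero polynomials with nonnegative integer coefficients and the unknowns are positive integers. A set is $\Pi_1$ if its complement is recursively enumerable. It is \textbf{$\Pi_1$-complete} if, in addition, every $\Pi_1$ set reduces to it by a computable function. Such a set is neither decidable nor recursively enumerable.

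\begin{thm}[Davis, Putnam, Robinson, Matiyasevich; see \cite{Davis}]\label{thm:H10}
The set of equations with no solution is $\Pi_1$-complete.
\end{thm}

\subsection{Prior work on compositions of maps}

La\,Croix and Roby~\cite{LR} and Sheridan-Rossi~\cite{SR} studied the 25 \emph{Foatic maps} $B\Theta^{-1}A\Theta$, where $A$ and $B$ are involutions in the group generated by $\I$ and $\R$. Mao~\cite{Mao} recently proved homomesy conjectures from both works by finding telescoping functions. Dowling and Lafreni\`ere~\cite{DL} treated the rotation $\PP$. All of these maps lie in $\Gamma$. Those papers establish homomesies for particular short words, whereas we consider the problem for arbitrary words.

The closest undecidability theorem that we know for permutations is due to Garrabrant and Pak~\cite{GP}: one cannot decide whether two finite sets of patterns have the same number of avoiders modulo $2$ for all $n$. There the computation is stored in the patterns. Here the set, the statistic and the six maps are fixed, and only the word varies. The group $\Gamma$ is finitely generated and residually finite, and we show that its word problem is unsolvable. Groups with these properties were constructed by Meskin~\cite{Meskin}.

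\section{Lehmer code rotation and alternating groups}\label{sec:lehmer}

This section shows how to confine a map to the permutations that begin with $1$. As a first application, we determine, up to sign, what compositions can do when $n$ is bounded.

\begin{definition}
Let $g$ be a map. Write a permutation in $S_n$ as $AnB$, where $A$ and $B$ are words. Define
\[
g^\sharp(AnB)=A\,n\,g(B).
\]
Define $\widehat g$ by $\widehat g(1\oplus\tau)=1\oplus g(\tau)$, with all other permutations fixed. A \textbf{lift} of $g$ is any map that sends $1\oplus\tau$ to $1\oplus g(\tau)$ for every $\tau$.
\end{definition}

Both $g\mapsto g^\sharp$ and $g\mapsto\widehat g$ are homomorphisms. If $\gamma$ is a lift of $g$, then
\begin{equation}\label{eq:lift}
\gamma\,\widehat h\,\gamma^{-1}=\widehat{ghg^{-1}}.
\end{equation}

\begin{thm}\label{thm:generation}
Fix $N$, and choose $g_n\in\Alt(S_n)$ for each $n\le N$. Some single element of $\Gamma_0$ agrees with $g_n$ on $S_n$ for all $n\le N$.
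\end{thm}

\begin{lem}\label{lem:sharp}
We have $\LL^\sharp=\V^{-1}\LL$.
\end{lem}

\begin{proof}
The map $\V$ turns $n$ into $1$ and preserves the relative order of the other entries. On $AnB$, it therefore adds $1$ to the code entries at positions in $A$, changes the maximal code entry at $n$ to $0$, and fixes the code entries at positions in $B$. The map $\LL^\sharp$ rotates exactly those last entries. Hence $\V\LL^\sharp=\LL$.
\end{proof}

\begin{lem}\label{lem:lifts}
Every element of $\Gamma$ has a lift in $\Gamma$, and every element of $\Gamma_0$ has a lift in $\Gamma_0$.
\end{lem}

\begin{proof}
The maps $\I$, $\Theta$ and $\LL^\sharp$ are lifts of themselves, and $\PP^{-1}\R$ is a lift of $\R$. We also have
\[
\V^{-1}(1\oplus\tau)=1\ominus\tau,\qquad \LL(1\ominus\tau)=1\oplus\LL(\tau),\qquad \M(1\ominus\tau)=\M(\tau)\ominus1.
\]
The last equality holds because appending a new smallest letter to a word of length $m$ increases $\maj$ by $m$. Thus $\LL\V^{-1}$ lifts $\LL$, and $\PP^{-1}\M\V^{-1}$ lifts $\M$. Lifts respect products and inverses, and $\K=\LL(\LL^\sharp)^{-1}\I$.
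\end{proof}

\begin{lem}\label{lem:seed}
For any maps $g$ and $h$, the map $\widehat{[g,h]}$ lies in the group generated by $\Gamma_0$, $g^\sharp$ and $(\R h\R)^\sharp$.
\end{lem}

\begin{proof}
The map $\R(\R h\R)^\sharp\R$ sends $AnB$ to $h(A)\,n\,B$. Let $\eta=\PP^{-1}\R(\R h\R)^\sharp\R\PP$. For a letter $x\neq n$,
\[
\eta(xAnB)=x\,h(A)\,n\,B,\qquad\text{whereas}\qquad \eta(nB)=n\,h(B).
\]
Both $\eta$ and $g^\sharp$ preserve the position of $n$, and they commute unless $n$ comes first. So $[g^\sharp,\eta]$ sends $nB$ to $n\,[g,h](B)$ and fixes everything else. Conjugating by $\V$ gives $\widehat{[g,h]}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generation}]
We first show by induction that the group induced by $\Gamma_0$ on $S_n$ contains $\Alt(S_n)$ for $n\ge3$. On $S_3$, the map $\LL$ is the $6$-cycle $(123,231,312,132,213,321)$, and $\I$ transposes the neighbors $231$ and $312$. These two maps generate all bijections of $S_3$.

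Let $n\ge4$ and $m=n-1$. We have $\LL\LL'(e_m)=e_m$ and $\LL'\LL(e_m)=m\ldots312$, so $[\LL,\LL']$ is nontrivial on $S_m$. By induction and simplicity, its conjugates under $\Gamma_0$ generate a group that contains $\Alt(S_m)$. Lemmas~\ref{lem:sharp} and~\ref{lem:seed} give $\widehat{[\LL,\LL']}\in\Gamma_0$. By Lemma~\ref{lem:lifts} and~\eqref{eq:lift}, the group induced on $S_n$ contains $\Alt(\{\sigma:\sigma_1=1\})$. Conjugating by $\V$ and $\PP$ gives $\Alt(\{\sigma:\sigma_i=j\})$ for all $i$ and $j$. Two permutations that differ by a transposition lie in a common set of this form, so Lemma~\ref{lem:comm}(3) completes the induction.

The commutator subgroup of $\Gamma_0$ acts trivially for $n\le2$, and it maps onto $\Alt(S_n)$ for each $n\ge3$. These simple groups are pairwise nonisomorphic, so it maps onto their product over $3\le n\le N$.
\end{proof}

\section{Gates}\label{sec:gates}

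The word given by Theorem~\ref{thm:generation} depends on $N$. We now construct words that act in a prescribed way for all large $n$. \emph{In this section, two maps are identified if they agree on $S_n$ for all sufficiently large $n$}, except where we say that an equality is exact. Small values of $n$ are dealt with in Section~\ref{sec:undec}.

\begin{definition}
For $r\in\Z^j$ and $\tau\in S_m$, let $r*\tau\in S_{m+j}$ have Lehmer code
\[
\big(r_1\bmod (m+j),\ \dots,\ r_j\bmod(m+1),\ \code(\tau)\big).
\]
Let $\sA$ be a set of permutations, possibly of different sizes, and let $\alpha\in\Alt(\Z^j)$. The \textbf{gate} $\gate{\alpha\mid\sA}$ sends $r*\tau$ to $\alpha(r)*\tau$ for $r\in\supp\alpha$ and $\tau\in\sA$, and fixes all other permutations. We write $\gate\alpha$ when $\sA$ is the set of all permutations.
\end{definition}

Gates are well defined for large $n$, and $\alpha\mapsto\gate{\alpha\mid\sA}$ is a homomorphism. Note that $(r,s)*\tau=r*(s*\tau)$ and $\code(\pi)*\tau=\pi\oplus\tau$. In particular, the hat of a gate is the gate of the same permutation acting on $\{0\}\times\Z^j\subset\Z^{j+1}$.

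\begin{definition}
For $k\ge1$, let $N_k$ be the group of maps that lie in $\Gamma$ after $k$ applications of $g\mapsto\widehat g$. Let $\Sigma=\bigcap_{k\ge1}N_k$. A set $\sA$ is \textbf{controllable} if $\gate{\alpha\mid\sA}\in\Sigma$ for some $j\ge2$ and some $3$-cycle $\alpha$ on $\Z^j$.
\end{definition}

By Lemma~\ref{lem:lifts} and~\eqref{eq:lift}, applied $k$ times, $\Gamma$ normalizes $N_k$. Hence $\Gamma$ normalizes $\Sigma$. If $g\in\Sigma$, then $\widehat g$ lies in both $\Sigma$ and $\Gamma$. Controllability is unaffected by adding or removing finitely many permutations.

\begin{definition}
A \textbf{procedure} is a partial function on permutations obtained by composing finitely many elements of $\Gamma$, copies of $\tau\mapsto1\oplus\tau$, and copies of its partial inverse $1\oplus\tau\mapsto\tau$.
\end{definition}

\begin{thm}\label{thm:control}
Controllable sets are closed under complements, finite unions, finite intersections, and preimages under procedures. For fixed integers $i,j,d$, the following sets are controllable:
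\begin{itemize}
\item \textnormal{(entry tests)} the permutations $\sigma$, of any size $n$, with $\sigma_i=j$, where $i$ and $j$ are read modulo $n$;
\item \textnormal{(descent tests)} the permutations with exactly $d$ descents.
\end{itemize}
\end{thm}

\subsection{Unconditional gates}

\begin{prop}\label{prop:two}
For every $\alpha\in\Alt(\Z^2)$, the gate $\gate\alpha$ lies in $N_1$.
\end{prop}

\begin{proof}
Equalities in Step 1 are exact.

\emph{Step 1: maps that can be applied after the letter $n$.} For $t\geq 0$, let $H_t$ be the group of maps $g$ such that some element of $\Gamma$ agrees with $g^\sharp$ on all permutations $AnB$ with $|B|\ge t$. Then $H_0\subseteq H_1\subseteq H_2$, and $\LL\in H_0$ by Lemma~\ref{lem:sharp}. Every $h^\sharp$ fixes the permutations with $|B|\le1$. So if $\gamma$ agrees with $g^\sharp$ when $|B|\ge2$, then $\gamma h^\sharp\gamma^{-1}=(ghg^{-1})^\sharp$. Thus $H_0$ is normal in $H_2$.

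The involution $J=\Theta\I\Theta^{-1}$ reverses each cycle, so
\[
J(AnB)=J(A)\,n\,\R(B).
\]
Conjugating by $J$ shows that $\R H_t\R=H_t$. In particular $\LL'\in H_0$, and Lemma~\ref{lem:seed} gives
\begin{equation}\label{eq:HH}
[H_0,H_0]\subseteq N_1.
\end{equation}

Let $g^{<}$ apply $g$ to all entries except the last. The map $\PP g^\sharp\PP^{-1}$ sends $AnBy$ to $A\,n\,g(B)\,y$. Hence $g\in H_t$ implies $g^{<}\in H_{t+1}$. The map $\R(\LL')^{<}\R\in H_1$ applies $\LL$ to all entries except the first. Therefore
\[
D=\big(\R(\LL')^{<}\R\big)^{-1}\LL\in H_1
\]
rotates the first entry of the Lehmer code and fixes the others. We conclude that $D$, $\R D\R$ and $D^{<}$ all lie in $H_2$.

\emph{Step 2: coordinates.} Describe a permutation in $S_m$, with $m$ large, by its first entry $x$, its last entry $y$, and the pattern $\tau$ of the other entries. The three maps just found preserve $\tau$. Both $D$ and $D^{<}$ send $(x,y)$ to $(x+1,y)$, with the following exceptions:
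\[
\begin{array}{c|cccc}
 &(x,x+1),\ x<m-1&(m-1,m)&(m,y),\ y>1&(m,1)\\ \hline
D&(x+1,x)&(m,m-1)&(1,y+1)&(1,2)\\
D^{<}&(x+2,x+1)&(1,m)&(1,y)&(2,1)
\end{array}
\]
So for each $\tau$, the map $Q=D^{-1}D^{<}$ acts on the pairs $(x,y)$ as the single cycle
\[
(1,2)\to(2,3)\to\cdots\to(m-1,m)\to(m,m-1)\to(m,m-2)\to\cdots\to(m,1)\to(1,2).
\]

Now write the same permutation as $\PP((u,v)*\tau)$. Here $u=y-1$ is taken modulo $m$, and $v$ is the number of middle entries less than $x$, taken modulo $m-1$. In the coordinates $(u,v)$, the maps $\R D\R$ and $D^{<}$ are the translations by $(1,0)$ and $(0,1)$. The cycle $Q$ and its translate $Q'$ by $(0,1)$ become
\begin{align*}
Q&:\ (1,0)\to(2,1)\to\cdots\to(m-1,m-2)\to(m-2,m-2)\to\cdots\to(0,m-2)\to(1,0),\\
Q'&:\ (1,1)\to(2,2)\to\cdots\to(m-2,m-2)\to(m-1,0)\to(m-2,0)\to\cdots\to(0,0)\to(1,1).
\end{align*}

\emph{Step 3: gates in $H_2$.} The supports of $Q$ and $Q'$ meet only at $(1,0)$ and $(m-2,m-2)=(-2,-1)$. By Lemma~\ref{lem:comm}(1),
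\[
\xi=[Q,Q']=\big((1,0),(2,1),(0,0)\big)\,\big((-2,-1),(-3,-1),(-1,0)\big).
\]
This expression does not depend on $m$. The translate of $\xi$ by $(5,2)$ is
\[
\xi'=\big((6,2),(7,3),(5,2)\big)\,\big((3,1),(2,1),(4,2)\big).
\]
These two supports meet only at $(2,1)$, so $[\xi^{-1},\xi'^{-1}]$ is the $3$-cycle $\big((2,1),(1,0),(3,1)\big)$. The differences of its points generate $\Z^2$, so the supports of its translates form a connected hypergraph. By Lemma~\ref{lem:comm}(3), $H_2$ contains the group
\[
\Delta=\{\PP\gate\alpha\PP^{-1}:\alpha\in\Alt(\Z^2)\}.
\]

\emph{Step 4: gates in $N_1$.} The map $\LL'\in H_0$ adds $1$ to $u$. Given $g,h\in\Delta$, a fixed power of $\LL'$ therefore moves $\supp g$ off $\supp g\cup\supp h$ for all large $m$. Since $H_0$ is normal in $H_2$, Lemma~\ref{lem:comm}(2) gives $[g,h]\in H_0$. As $\Delta=[\Delta,\Delta]$, we get first $\Delta\subseteq H_0$, and then $\Delta\subseteq N_1$ by~\eqref{eq:HH}. Finally, $\PP$ normalizes $N_1$.
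\end{proof}

\begin{prop}\label{prop:all}
For every $j\ge2$ and $\alpha\in\Alt(\Z^j)$, the gate $\gate\alpha$ lies in $\Sigma$.
\end{prop}

\begin{proof}
Start with $j=2$, and suppose that all these gates lie in $N_k$. Let $g$ and $h$ be two of them. By Proposition~\ref{prop:two}, $\widehat g$ and $\widehat h$ lie in $\Gamma$, so they normalize $N_k$. They move only permutations $(0,s)*\tau$ with $s$ in some finite set $S\subset\Z$. Choose $\lambda\in\Alt(\Z^2)$ that sends $\{0\}\times S$ to $\{1\}\times S$. Since $\gate\lambda\in N_k$, Lemma~\ref{lem:comm}(2) gives $[\widehat g,\widehat h]\in N_k$, that is, $[g,h]\in N_{k+1}$. Commutators generate $\Alt(\Z^2)$, so the case $j=2$ follows by induction on $k$.

Now assume the result for $j$. Taking hats shows that $\Sigma$ contains the gates of all $3$-cycles on $Y=\{0\}\times\Z^j$. For $r\in\Z^{j+1}$, let $\bar r$ denote its first $j$ coordinates. Given $r$, choose $a,b,z\in Y$ such that $z_{j+1}=r_{j+1}$, and such that $\bar a$ and $\bar b$ differ from each other and from $\bar z$ and $\bar r$. Choose $\beta\in\Alt(\Z^j)$ that fixes $\bar a$ and $\bar b$ and sends $\bar z$ to $\bar r$. Conjugating the gate of $(a,b,z)$ by $\gate\beta$ gives the gate of $(a,b,r)$. Thus every $r$ is joined to $Y$ by a $3$-cycle whose gate is in $\Sigma$, and Lemma~\ref{lem:comm}(3) gives the result for $j+1$.
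\end{proof}

\subsection{Controllable sets}

\begin{lem}\label{lem:boolean}
If $\sA$ is controllable, then $\gate{\alpha\mid\sA}\in\Sigma$ for all large $j$ and all $\alpha\in\Alt(\Z^j)$. Controllable sets form a Boolean algebra. A set $\sA$ is controllable if and only if $1\oplus\sA$ is.
\end{lem}

\begin{proof}
Taking hats increases $j$, and conjugation by unconditional gates turns one $3$-cycle into any other. This proves the first statement. The second follows from the identities
\[
\gate{\alpha\mid\sA^{\mathrm c}}=\gate\alpha\gate{\alpha\mid\sA}^{-1},\qquad
\big[\gate{\alpha\mid\sA},\gate{\beta\mid\sB}\big]=\gate{[\alpha,\beta]\mid\sA\cap\sB}.
\]
For the third, $\gate{\alpha\mid1\oplus\sA}=\gate{\alpha'\mid\sA}$, where $\alpha'$ is the copy of $\alpha$ on $\Z^j\times\{0\}$.
\end{proof}

\begin{lem}\label{lem:invariant}
For $g\in\Gamma$, a set $\sA$ is controllable if and only if $g(\sA)$ is.
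\end{lem}

\begin{proof}
It suffices to treat the generators $\I,\Theta,\R,\V,\LL,\M$. For each such $g$ and each $j\ge3$, we find $\gamma\in\Gamma$ and two triples of distinct points $r^1,r^2,r^3$ and $s^1,s^2,s^3$ of $\Z^j$ such that
\[
\gamma(r^i*\tau)=s^i*g(\tau)\qquad\text{for all nonempty }\tau.
\]
Then $\gamma$ conjugates $\gate{(r^1,r^2,r^3)\mid\sA}$ to $\gate{(s^1,s^2,s^3)\mid g(\sA)}$. The result follows from Lemma~\ref{lem:boolean}, since $\Gamma$ normalizes $\Sigma$.

Let $\pi\in S_j$ and $\mathbf 1=(1,\dots,1)$. Five cases are covered by the identities
\begin{gather*}
\I(\pi\oplus\tau)=\I(\pi)\oplus\I(\tau),\qquad
\Theta(\pi\oplus\tau)=\Theta(\pi)\oplus\Theta(\tau),\qquad
\PP^{-j}\R(\pi\oplus\tau)=\R(\pi)\oplus\R(\tau),\\
\V(\pi\oplus\tau)=(\code(\pi)+\mathbf 1)*\V(\tau),\qquad \LL(r*\tau)=(r+\mathbf 1)*\LL(\tau).
\end{gather*}

For $\M$, take $r\in\{0,-1\}^j$ with $r_j=-1$; there are at least four choices. The permutation $\M(r*\tau)$ is built from $\M(\tau)$ by inserting $j$ successively smaller letters, with the increase in $\maj$ given by $r_j,\dots,r_1$ in turn. The value $-1$ asks for the largest possible increase, so the letter goes at the end. The value $0$ asks for no increase, so the letter goes between the two letters of the last descent. The first insertion creates a descent at the end of $\M(\tau)$, and all later insertions occur to its right. Thus $\M(r*\tau)=\M(\tau)\ominus\pi_r$, where $\pi_r\in S_j$ depends only on $r$. The $\pi_r$ are distinct because $\M$ is injective. We may take $\gamma=\PP^{-j}\M$, which sends $r*\tau$ to $\pi_r\oplus\M(\tau)$.
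\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:control}]
By Proposition~\ref{prop:all} and Lemma~\ref{lem:boolean}, the set $\sB=\{\sigma:\sigma_1=1\}$ is controllable. Let $\sA$ be controllable. Its preimage under $1\oplus\tau\mapsto\tau$ is $1\oplus\sA$. Its preimage $\sA'$ under $\tau\mapsto1\oplus\tau$ satisfies $1\oplus\sA'=\sA\cap\sB$. So Lemmas~\ref{lem:boolean} and~\ref{lem:invariant} give all the closure properties.

Entry tests are images of $\sB$ under powers of $\V$ and $\PP$. Since $\maj(1\oplus\tau)-\maj(\tau)=\des(\tau)$, the first entry of $\M^{-1}(1\oplus\tau)$ is $\des(\tau)+1$. For sizes at least $d$, the descent test is therefore the preimage of an entry test under a procedure.
\end{proof}

\begin{remark}\label{rem:effective}
These proofs are effective, and so are those of the next section. Whenever a gate is shown to lie in $N_k$, we can compute a word for its $k$-fold hat and a bound on $n$ beyond which that word is correct. Indeed, each step forms finitely many products and conjugates of words already constructed, and lifts are given by the substitutions in Lemma~\ref{lem:lifts}. An expression for an element of $\Alt(\Z^j)$ in given generators can be found by search. Each identity between gates holds once the moduli are large enough to keep the finitely many points involved distinct.
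\end{remark}

\section{The fundamental transformation and arithmetic}\label{sec:arith}

We now encode the solutions of an equation in a controllable set. Subsection~\ref{sec:moves} develops procedures for cutting and pasting, and Subsection~\ref{sec:sums} uses them to test sums and products.

\begin{thm}\label{thm:arith}
From an equation one can effectively construct a controllable set $\sA$ with at most one permutation of each size, which is empty if the equation has no solution and infinite otherwise.
\end{thm}

\subsection{Moving entries and segments}\label{sec:moves}

\begin{lem}\label{lem:moves}
Each of the following operations is performed by a procedure:
\begin{enumerate}
\item inserting or deleting a largest or smallest entry at a fixed distance from either end;
\item applying a fixed permutation to the last $k$ positions, or to the $k$ largest values.
\end{enumerate}
\end{lem}

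\begin{proof}
The procedures $\tau\mapsto1\oplus\tau$ and $\tau\mapsto\V^{-1}(1\oplus\tau)$ insert an entry at the front. Applying powers of $\PP$ before and after gives the insertions in (1), and their inverses give the deletions. To exchange the last two entries, insert a largest entry just before them, apply $\LL^\sharp$, and delete the new entry. Conjugating by powers of $\PP$ gives the other adjacent transpositions of the last $k$ positions. Conjugating by $\I$ turns positions into values.
\end{proof}

\begin{definition}
Fix $k$, and call the $k$ largest values of a permutation its \textbf{markers}. A permutation is \textbf{$k$-marked} if it begins with a marker. It then factors uniquely as
\[
\mu_1A_1\,\mu_2A_2\cdots\mu_kA_k,
\]
where the $\mu_i$ are the markers and the \textbf{segments} $A_i$ are possibly empty words. Its \textbf{type} is the relative order of $\mu_1,\dots,\mu_k$.
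\end{definition}

By Lemma~\ref{lem:moves}(2), procedures can multiply on either side by a fixed permutation of the markers. In particular, they can rename the markers in one-line notation or in cycle notation.

\begin{lem}\label{lem:paste}
The set of $k$-marked permutations of a given type is controllable. On this set, a procedure can put the segments in any prescribed order and, independently, the markers in any prescribed order.
\end{lem}

\begin{proof}
An entry test checks the first marker, and we rename the markers so that the first is $n$. Applying $\Theta^{-1}$ then gives the $n$-cycle $\kappa=(\mu_1A_1\cdots\mu_kA_k)$.

Let $\mu$ and $\nu$ be two other markers, and let $\lambda$ be the $3$-cycle $(n,\mu,\nu)$. If $\kappa=(nA\,\mu B\,\nu C)$, then $\lambda\circ\kappa=(nA\,\nu C\,\mu B)$ is an $n$-cycle. If $\kappa=(nA\,\nu B\,\mu C)$, then $(nA)$ is a cycle of $\lambda\circ\kappa$, which is therefore not an $n$-cycle. A permutation is an $n$-cycle exactly when its image under $\Theta$ begins with $n$. By Theorem~\ref{thm:control}, we can thus test the order of each pair of markers. This proves the first statement.

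For the second, let $\rho\in S_k$, with indices read modulo $k$. Let $\lambda$ be the permutation of the markers defined by $\lambda(\mu_{\rho(i)+1})=\mu_{\rho(i+1)}$. Then
\[
\lambda\circ\kappa=(\mu_{\rho(1)}A_{\rho(1)}\cdots\mu_{\rho(k)}A_{\rho(k)}).
\]
Rename the markers in this cycle so that $\mu_{\rho(1)}$ becomes $n$, apply $\Theta$, and rename them again as desired.
\end{proof}

The next lemma compares a length with a value.

\begin{lem}\label{lem:compare}
Fix a type, a subset $S\subseteq\{1,\dots,k\}$, an index $j$, and an integer $d$. The following set is controllable: the $k$-marked permutations of this type in which $A_j$ is nonempty and has first letter
\[
b=d+\sum_{i\in S}|A_i|.
\]
\end{lem}

\begin{proof}
Use Lemma~\ref{lem:paste} to make $A_j$ the first segment. Entry tests check that the second entry is not a marker, so that $A_j=bA_j'$. Insert a new largest entry after $b$, and another at the front. The result is $(k+2)$-marked of known type. Its segments are the empty word, $b$, $A_j'$, and the other $A_i$.

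Rearrange these segments so that the $A_i$ with $i\in S$ come first, using $A_j'$ in place of $A_j$. Put the empty segment next, preceded by the largest marker, and put the segment $b$ last. The largest entry is now at position $\sum_{i\in S}|A_i|+d'$ for a known constant $d'$, and the last entry is $b$. So we must test whether this position and the last entry differ by a given constant.

Inserting a smallest entry just before the last entry increases the last entry by one and does not move the largest. Inserting a largest entry at the front, and then exchanging the two largest values, moves the largest entry one place to the right and does not change the last. Hence we may assume that the constant is zero.

The resulting permutation $\sigma\in S_n$ has $\sigma(n)\ne n$, and the condition is now $\sigma(\sigma(n))=n$. This says that $n$ lies in a $2$-cycle, which is the entry test $\Theta(\sigma)_{n-1}=n$.
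\end{proof}

\subsection{Sums and products}\label{sec:sums}

\begin{definition}
For $1\le p_1<\dots<p_k\le m$, let
\[
\omega(p;m)=(p_1,m+1)(p_2,m+2)\cdots(p_k,m+k)\in S_{m+k}.
\]
For fixed $k$, let $\Omega_k$ be the set of all these involutions.
\end{definition}

In one-line notation, $\omega(p;m)$ has the marker $m+i$ at position $p_i$, and it ends with $p_1\ldots p_k$. In particular, conditions of the form $p_i=1$ or $p_i=n-t$, where $n=m+k$ and $t$ is fixed, are entry tests.

\begin{prop}\label{prop:sum}
The set $\Omega_k$ is controllable. For fixed $i,j,l$, so is its subset on which $p_i+p_j=p_l$.
\end{prop}

\begin{proof}
A permutation lies in $\Omega_k$ exactly when its image under $\Theta$ has the form
\[
A\ (m+1)\,p_1\ (m+2)\,p_2\cdots(m+k)\,p_k,
\]
with $A$ and $p_1\ldots p_k$ both increasing. Entry tests check the positions of the markers. Rearranging the last $2k$ positions gives
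\[
A\ (m+1)\ p_1\ldots p_k\ (m+2)\cdots(m+k).
\]
This word has a descent just after $m+1$, and it has no other descent exactly when $A$ and $p_1\ldots p_k$ are increasing. A descent test completes the first claim.

For the second, we may assume $j<l$, since the subset is otherwise empty. In $\omega(p;m)$, insert new largest entries at the front and just before the entry $p_i$. This gives a $(k+2)$-marked permutation of known type, with a segment beginning with $p_i$. The segments that follow $m+j,\dots,m+l-1$ have total length $p_l-p_j-(l-j)$. Now apply Lemma~\ref{lem:compare}.
\end{proof}

\begin{prop}\label{prop:product}
For fixed $i,j,l$, the subset of $\Omega_k$ on which $p_ip_j=p_l$ is controllable.
\end{prop}

\begin{proof}
We first show that, when $i<l$, the condition
\begin{equation}\label{eq:gcd}
p_j=p_l/\gcd(p_i,p_l)
\end{equation}
defines a controllable subset. Put $a=p_i$ and $c=p_l$. Write $\omega=\omega(p;m)$ as $B_1B_2B_3$, where $|B_1|=a$ and $|B_2|=c-a$. Both $B_1$ and $B_2$ end in markers. If we temporarily insert a new marker at the front, passing to $\sigma=B_2B_1B_3$ is a fixed rearrangement of segments and markers. By Lemma~\ref{lem:paste}, a procedure sends $\omega$ to $\sigma$.

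We have $\sigma=\omega\circ\rho$, where $\rho$ adds $a$ modulo $c$ on $\{1,\dots,c\}$ and fixes the larger numbers. The cycles of $\sigma$ are therefore the cycles of $\rho$ on $\{1,\dots,m\}$, with each marker $m+s$ inserted immediately before $p_s$. In particular, the cycle through $m+l$ contains exactly $c/\gcd(a,c)$ letters that are not markers.

Rename the markers in cycle notation so that $m+l$ becomes the largest, and apply $\Theta$. That cycle becomes the suffix starting at the largest entry. A cycle containing a marker is written starting with a marker, so $p_j$ still comes immediately after a known marker. Insert one more marker at the front. For each of the finitely many possible types, \eqref{eq:gcd} now says that the first letter of a specified segment equals the total length of specified segments. Lemma~\ref{lem:compare} and a finite union prove the claim.

Suppose $i,j<l$. Then $p_ip_j=p_l$ holds if and only if \eqref{eq:gcd} holds both as written and with $i$ and $j$ exchanged. Necessity is clear. Conversely, \eqref{eq:gcd} implies that $p_j$ divides $p_l$, and the exchanged condition then reads $p_i=p_l/p_j$.

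If $i=l$ or $j=l$, the equation says that $p_j=1$ or $p_i=1$, respectively. If $i>l$ or $j>l$, it cannot hold.
\end{proof}

\begin{example}
Let $p=(2,3,6)$ and $m=6$, so that $\omega=17\,8459\,236$. With $a=2$ and $c=6$, we get $\sigma=8459\,17\,236$, whose cycles are $(8351)$ and $(96724)$. In $\Theta(\sigma)=835196724$, three letters that are not markers follow $9$, and the marker $8$ is followed by $3$. This verifies $p_2=p_3/\gcd(p_1,p_3)$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:arith}]
Let the equation be $F=G$, in the unknowns $x_1,\dots,x_d$. Add an unknown $x_0$. Let $E(x_0,\dots,x_d)$ be the injective polynomial on positive integers obtained by iterating the pairing $(x,y)\mapsto(x+y)^2+x$.

Choose a list of polynomials $z_1,\dots,z_t$ that computes $F$, $G$ and $E$ and includes all the unknowns. Each $z_s$ is $1$, an unknown, or the sum or product of two earlier terms. We compute $F$ and $G$ without using $x_0$, and we compute $E$ from its definition. Thus each $z_s$ is either independent of $x_0$ or bounded by $E$.

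Let $\sA$ consist of the permutations $\omega(p;m)$ for which there is a vector $x=(x_0,\dots,x_d)$ of positive integers with
\[
F(x)=G(x),\qquad \{p_1,\dots,p_k\}=\{z_1(x),\dots,z_t(x)\},\qquad m+k=E(x)+t.
\]
The size $m+k$ determines $x$, and hence $k$, $p$ and $m$. So $\sA$ has at most one element of each size. It is empty if there is no solution. If $(x_1,\dots,x_d)$ is a solution, then for all large $x_0$ we have $z_s(x)\le E(x)\le E(x)+t-k$ for every $s$. Each such $x_0$ gives an element of $\sA$, so $\sA$ is infinite.

It remains to check controllability. There are finitely many choices of $k\le t$ and of a surjection $\phi:\{1,\dots,t\}\to\{1,\dots,k\}$ that takes the same value at the indices of $F$ and $G$. For each choice, take the subset of $\Omega_k$ on which the values $z_s=p_{\phi(s)}$ obey the rules defining the list, and the value assigned to $E$ is $n-t$. This subset is controllable by Propositions~\ref{prop:sum} and~\ref{prop:product} and entry tests. The set $\sA$ is the union of these subsets.
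\end{proof}

\section{Undecidability of homomesy}\label{sec:undec}

We now return to exact equality of maps. We state the two main theorems and their consequences, and then prove them from a single construction, Proposition~\ref{prop:Z}.

\begin{thm}\label{thm:complete}
For each property below, the set of compositions $W$ that have the property on $S_n$ for every $n\geq1$ is $\Pi_1$-complete, and in particular undecidable.
\begin{itemize}
\item Homomesy, under $W$, of any one of these statistics:
\begin{itemize}\rm
\item Stat $18$: the number of inversions;
\item Stat $21$: the number of descents;
\item Stat $4$: the major index;
\item Stat $54$: the first entry.
\end{itemize}
\item The map $W$ exhibits cyclic sieving with $\sum_{\sigma\in S_n}q^{\inv(\sigma)}$.
\item The map $W$ satisfies $\inv(W(\sigma))=\maj(\sigma)$ for all $\sigma$.
\item The map $W$ is the identity.
\end{itemize}
The four homomesy problems remain $\Pi_1$-complete for words of the form $Z\Co Z^{-1}$.
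\end{thm}

\begin{definition}
A statistic $f$, defined on permutations of all sizes, is \textbf{sensitive} if there is a $k$ such that, for every permutation $\tau$, the function $\pi\mapsto f(\pi\oplus\tau)$ is not constant on $S_k$.
\end{definition}

\begin{thm}\label{thm:rice}
Let $f$ be a sensitive statistic. The set of compositions for which $f$ is homomesic on every $S_n$ is either empty or not recursively enumerable.
\end{thm}

\begin{example}
Comparing $12\oplus\tau$ with $21\oplus\tau$ shows that the number of exceedances, the lexicographic rank, and the number of fixed points are sensitive. They are homomesic for $\K$, $\LL$ and $\PP$, respectively~\cite{ELMSW,DL}. So homomesy is undecidable for each of them.
\end{example}

\begin{cor}\label{cor:logic}
Call a composition \emph{good} if the number of inversions is homomesic for it on every $S_n$.
\begin{enumerate}
\item There is no computable function $b$ such that testing $n\le b(\ell)$ determines whether a composition of length $\ell$ is good.
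\item If ZFC is consistent, then some composition is good but cannot be proved good in ZFC.
\item One can construct a composition that is good if and only if the Riemann hypothesis holds.
\end{enumerate}
\end{cor}

\begin{prop}\label{prop:Z}
Given an equation and $k\ge3$, there is a set $\sT$ of permutations, with at most one of each size, and one can compute a composition $Z_\alpha$ for each $3$-cycle $\alpha$ on the set $S_k$, such that:
\begin{enumerate}
\item If the equation has no solution, then every $Z_\alpha$ is the identity on every $S_n$.
\item If it has a solution, then $\sT$ is infinite. For all large $n$, the map $Z_\alpha$ sends $\pi\oplus\tau$ to $\alpha(\pi)\oplus\tau$ for $\pi\in S_k$ and $\tau\in\sT\cap S_{n-k}$, and fixes the rest of $S_n$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\sA$ be the set from Theorem~\ref{thm:arith}. By Lemma~\ref{lem:boolean}, choose $j\ge k$ such that $\gate{\beta\mid\sA}\in\Sigma$ for all $\beta\in\Alt(\Z^j)$. Identify $S_j$ with its set of Lehmer codes in $\Z^j$. The hat of each of these gates agrees with a composition for large $n$. Conjugate it by $\V^{-1}\PP$, which sends $1\oplus\sigma$ to $\sigma\oplus1$. For each $\beta\in\Alt(S_j)$, we obtain a composition $G_\beta$ that acts by
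\[
\pi\oplus\omega\oplus1\longmapsto\beta(\pi)\oplus\omega\oplus1\qquad(\pi\in S_j,\ \omega\in\sA)
\]
and fixes all other permutations, whenever $n>N$. By Remark~\ref{rem:effective}, we can compute these words and a common bound $N\ge j$.

Put $\sT=\{e_{j-k}\oplus\omega\oplus1:\omega\in\sA\}$. Regard $\alpha$ as a $3$-cycle on $S_j$ by means of $\pi\mapsto\pi\oplus e_{j-k}$. By Lemma~\ref{lem:comm}(1), $\alpha=[\beta,\beta']$ for two $3$-cycles $\beta,\beta'$ on $S_j$. Define
\[
Z_\alpha=\big[[G_\beta,\LL^{N!}],\,G_{\beta'}\big].
\]

For $n\le N$, the map $\LL^{N!}$ is the identity. For $n>N$, the map $G_\beta$ is the identity if $\sA$ is empty. This proves (1).

For large $n$, the maps $G_\beta$ and $G_{\beta'}$ move only permutations whose first entry is at most $j$, and $\LL^{N!}$ increases that entry by $N!\geq j$. Lemma~\ref{lem:comm}(2) gives $Z_\alpha=[G_\beta,G_{\beta'}]=G_\alpha$ on $S_n$. This proves (2).
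\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Each property can be checked for any one value of $n$, so each set is $\Pi_1$. By Theorem~\ref{thm:H10}, it suffices to compute from an equation a word $W$ that has the property exactly when there is no solution. Take $k=3$ in Proposition~\ref{prop:Z}, choose $\alpha$ with $\alpha(123)=213$, and let $Z=Z_\alpha$. When there is a solution, fix a large $\tau\in\sT$ and put $\sigma=123\oplus\tau\in S_n$. Then $Z$ is a $3$-cycle on $S_n$, and it fixes the complements of the three permutations that it moves.

For homomesy, let $W=Z\Co Z^{-1}$, and let $f$ be one of the four statistics. The sum $f(\pi)+f(\Co(\pi))$ depends only on the size of $\pi$, so $f$ is homomesic for $\Co$. If there is no solution, then $W=\Co$. If there is a solution, then $\{Z(\sigma),\Co(\sigma)\}$ is an orbit of $W$, and $f(Z(\sigma))=f(\sigma)+1$. The average on this orbit exceeds the global average by $\frac12$.

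For cyclic sieving, let $W=\Co Z$. The polynomial is $\prod_{i=1}^n(1+q+\dots+q^{i-1})$. If there is no solution, then $W=\Co$. Cyclic sieving holds trivially for $n=1$, and it holds for $n\ge2$ because $\Co$ has no fixed points and the polynomial vanishes at $-1$. If there is a solution, then on $S_n$ the map $W$ has one orbit of size $6$, and all other orbits have size $2$. So $W$ has order $6$ and $W^2$ has $n!-6>0$ fixed points. But the polynomial vanishes at a primitive cube root of unity.

For the third property, let $W=\M^{-1}Z$. The Lehmer code sums to $\inv$ and the major code sums to $\maj$, so $\inv\circ W=\maj\circ Z$. This equals $\maj$ if there is no solution, and differs from it at $\sigma$ otherwise. For the last property, let $W=Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rice}]
Suppose that $f$ is homomesic on every $S_n$ for a composition $X$. Let $k$ be as in the definition of sensitivity. Any larger value also works, so we may assume $k\ge3$. Given an equation, compute the finite list of compositions
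\[
Z_\alpha^aXZ_\alpha^b,\qquad \alpha\text{ a $3$-cycle on }S_k,\quad a,b\in\{0,1,2\}.
\]
If there is no solution, all of them equal $X$. If there is a solution, take a large $\tau\in\sT$. By sensitivity, we can choose $\alpha$ so that $f(\pi\oplus\tau)$ is not constant for $\pi\in\supp\alpha$. By Lemma~\ref{lem:three}, $f$ is not homomesic for some map in the list.

Thus the equation has no solution exactly when the whole list lies in the set under consideration. If that set were recursively enumerable, then so would be the set of equations with no solution, contrary to Theorem~\ref{thm:H10}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:logic}]
A function as in (1) would make goodness decidable. For (2), a composition that is not good is shown to be so by a finite calculation. If ZFC is consistent, the compositions that it proves good are therefore good. They form a recursively enumerable set, so by Theorem~\ref{thm:complete} they are not all the good compositions. For (3), one can construct an equation that has no solution exactly when the Riemann hypothesis holds~\cite{DMR}. Apply the reduction above to that equation.
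\end{proof}

The words that we construct are long, and they use all six maps. We do not know whether fewer maps suffice. The following case contains all the Foatic maps.

\begin{prob}\label{prob}
Is it decidable whether the number of fixed points is homomesic on every $S_n$ for a given word in $\I$, $\R$ and $\Theta^{\pm1}$?
\end{prob}

\end{document}
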